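\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\card}[1]{\left\lvert #1 \right\rvert}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\sub}{\subseteq}
\newcommand{\0}{\emptyset}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[Ideals and idempotents in every cardinality]{Prime minimal left ideals and left-maximal idempotents in every cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

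\begin{abstract}
Let $S$ be a discrete semigroup of any infinite cardinality $\kappa$. We prove that if the space $U(S)$ of uniform ultrafilters contains a left ideal of $\beta S$, then it contains $2^{2^\kappa}$ minimal left ideals that are weak $P_{\kappa^+}$-sets in $U(S)$. For left cancellative $S$, they can be chosen so that their idempotents are left-maximal among all free idempotents, uniform or not. Given also a weak form of right cancellation, they can be chosen prime in all of $S^*$. This improves a theorem of Brian, which requires $\kappa$ to be regular and gives primeness and maximality only within $U(S)$.

The proof extends the Baker--Kunen theorem on weak $P_{\kappa^+}$-points to singular cardinals, in ZFC. Brian asked whether the matrix lemma behind that theorem holds at singular cardinals. We show that, relative to large cardinals, this is independent of ZFC.
\end{abstract}

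\maketitle

\section{Introduction}

An idempotent of $S^* = \beta S \setminus S$ can be minimal and maximal at once, and so can a principal left ideal. This paper shows that these phenomena do not depend on the cardinality of the discrete semigroup $S$. Write $U(S)$ for the space of uniform ultrafilters on $S$. The remaining terms are defined in Section~\ref{sec:prelims}.

\begin{maintheorem}
Let $S$ be a discrete semigroup of any infinite cardinality $\kappa$. If $U(S)$ contains a left ideal of $\beta S$, then
\begin{enumerate}
\item there are $2^{2^\kappa}$ minimal left ideals $L \sub U(S)$ that are weak $P_{\kappa^+}$-sets in $U(S)$.
\end{enumerate}
If $S$ is left cancellative, then that hypothesis holds, and the ideals can be chosen so that
\begin{enumerate}
\setcounter{enumi}{1}
\item each $L$ is prime in $U(S)$;
\item the idempotents of each $L$ are left-maximal in $S^*$.
\end{enumerate}
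If $S$ is left cancellative and very weakly right cancellative, we can arrange in addition that
\begin{enumerate}
\setcounter{enumi}{3}
\item each $L$ is prime in $S^*$.
\end{enumerate}
\end{maintheorem}

In particular, all four conclusions hold for every infinite group.

For countable groups, Zelenyuk \cite{Z1} proved that $S^*$ has prime minimal left ideals and left-maximal minimal idempotents. His later constructions of special idempotents \cite{Z2,Z3} also concern countable groups. The closest earlier result is the main theorem of Brian \cite{Br}. Assuming that $\kappa$ is regular and that $S$ is very weakly cancellative on both sides, he found an ideal as in $(1)$. For left cancellative $S$ of this kind he deduced $(2)$, and the version of $(3)$ with $U(S)$ in place of $S^*$.

The theorem above goes further in three ways. First, $\kappa$ may be singular, a case left open in \cite{Br}. Second, $(3)$ and $(4)$ take account of all free ultrafilters; this goes beyond \cite{Br} already for groups of size $\aleph_1$. Third, the hypothesis of $(1)$ is now a necessary one, and $(2)$ and $(3)$ need no right cancellation. For regular $\kappa$, parts $(1)$ and $(2)$ require only small changes to Brian's argument, so the substance lies in the first two points. Examples in \cite{Br} show that left cancellativity cannot be omitted from $(2)$ or $(3)$, and we show that the extra hypothesis cannot be omitted from $(4)$.

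Brian's proof adapts the theorem of Baker and Kunen \cite{BK} that $U(\kappa)$ has a weak $P_{\kappa^+}$-point when $\kappa$ is regular; its countable case rests on \cite{Ku} and \cite{BV}. We prove the Baker--Kunen conclusion for every infinite $\kappa$ (Corollary~\ref{cor:points}). A related result is due to Simon \cite{Si}: on a singular $\kappa$ of countable cofinality, some ultrafilter cannot be reached from the non-uniform ones by repeatedly taking closures of sets of size less than $\kappa$.

Regularity is used in \cite{BK} and \cite{Br} to obtain a matrix of sets for an arbitrary ``hatfunction,'' and Question 4.4 of \cite{Br} asks whether such matrices exist at singular cardinals. It turns out that they need not. We therefore work with one particular hatfunction, which is simple enough to have a matrix in ZFC, and which produces weak $P_{\kappa^+}$-sets by an induction on cardinality.

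Section~\ref{sec:prelims} fixes terminology. Section~\ref{sec:lemma} contains the set-theoretic construction. In Section~\ref{sec:main} we prove the main theorem and then discuss its sharpness. Section~\ref{sec:question} answers Brian's question.

\section{Definitions and Preliminaries}\label{sec:prelims}

\subsection*{Filtrations, semifilters, and ultrafilters}

Throughout, $S$ is an infinite set, $\kappa = \card{S}$, and $\lambda = \cf \kappa$. A set is \emph{small} if its cardinality is less than $\kappa$. Thus $U(S)$ consists of the ultrafilters on $S$ without small members. For $A \sub S$ and a filter $\F$ on $S$, put $\closure{A} = \set{p \in \beta S}{A \in p}$ and $\tilde \F = \bigcap_{A \in \F}\closure{A}$. A subset $K$ of a space $\Sigma$ is a \emph{weak $P_\mu$-set} in $\Sigma$ if $K$ misses the closure of every subset of $\Sigma \setminus K$ of size less than $\mu$.

A \emph{filtration} of $S$ is an increasing sequence $\seq{S_\alpha}{\alpha < \kappa}$ of small sets with union $S$. Given a filtration, call a set \emph{bounded} if it lies in some $S_\alpha$, and let $W(S)$ be the space of ultrafilters without bounded members. Then
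$$U(S) \sub W(S) \sub S^*.$$
A union of fewer than $\lambda$ bounded sets is bounded. For regular $\kappa$, the bounded sets are exactly the small sets.

A \emph{large semifilter}, relative to a given filtration, is a family $\G \sub \mathcal P(S)$ with $\0 \notin \G$ such that
\begin{itemize}
\item[(L1)] if $A \in \G$, $B \sub S$, and $A \setminus B$ is small, then $B \in \G$;
\item[(L2)] there are pairwise disjoint bounded sets $X_\delta$, $\delta < \kappa$, such that $\bigcup_{\delta \in I}X_\delta \in \G$ for every $I \in [\kappa]^\kappa$.
\end{itemize}
In \cite{Br} there is no filtration, and the $X_\delta$ are required to partition $S$ into small sets. A semifilter that is large in that sense is large in ours for a suitable filtration: enumerate $S = \set{s_\delta}{\delta < \kappa}$ and take
$$S_\alpha = \set{s_\delta}{\delta < \alpha} \cup \bigcup \set{X_\delta}{\delta < \alpha,\ \card{X_\delta} \leq \card{\alpha}}.$$
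An \emph{ultrafilter on $\G$} is a filter that is maximal among the filters contained in $\G$. By (L1), an ultrafilter $\F$ on a large semifilter contains the complement of each small set, so $\tilde \F \sub U(S)$.

\subsection*{The semigroup $\beta S$}

When $S$ is a semigroup, let $s^{-1}A = \set{x \in S}{sx \in A}$, and multiply ultrafilters by the rule
$$A \in pq \quad \Leftrightarrow \quad \set{s \in S}{s^{-1}A \in q} \in p.$$
We use the following standard facts from \cite{HS}. The left ideal $\beta S \cdot p$ is the closure of $Sp$. Every left ideal contains a minimal one. A minimal left ideal $L$ is closed, equals $\beta S \cdot p$ for each $p \in L$, and contains idempotents. Each idempotent of $L$ is a right identity for $L$. The idempotents that lie in minimal left ideals are the \emph{minimal} idempotents.

For $L \sub \Sigma \sub \beta S$, we call a left ideal $L$ \emph{prime in $\Sigma$} if $qp \notin L$ for all $p \in \Sigma \setminus L$ and all $q \in \beta S$. An idempotent $e \in \Sigma$ is \emph{left-maximal in $\Sigma$} if every idempotent $p \in \Sigma$ with $ep = e$ satisfies $pe = p$. Such an $e$ is also maximal in $\Sigma$ for the usual order, in which $e \leq p$ means $ep = pe = e$.

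A set $A \sub S$ is \emph{thick} if for each finite $F \sub S$ there is an $x \in S$ with $Fx \sub A$. We call $A$ \emph{uniformly thick} if $A \setminus B$ is thick for every small $B$. If $\closure{A}$ contains a left ideal $L$, then $A$ is thick, because $\bigcap_{s \in F}s^{-1}A$ belongs to every member of $L$. In particular, if $U(S)$ contains a left ideal, then $S$ is uniformly thick.

The next two facts are taken from Proposition 3.2 and Lemma 3.7 of \cite{Br}. We include short proofs.

\begin{proposition}\label{prop:thick}
If $\F$ is maximal among the filters consisting of thick sets, then $\tilde \F$ is a minimal left ideal.
\end{proposition}
\begin{proof}
The sets $s^{-1}A$, for $s \in S$ and $A \in \F$, have the finite intersection property. If an ultrafilter $q$ contains them all, then $Sq \sub \tilde \F$, and hence $\beta S \cdot q \sub \tilde \F$. So $\tilde \F$ contains a minimal left ideal $L$. The filter $\set{A}{L \sub \closure{A}}$ extends $\F$ and consists of thick sets, so it equals $\F$. As $L$ is closed, $L = \tilde \F$.
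\end{proof}

\begin{proposition}\label{prop:cancel}
Let $S$ be left cancellative and let $L$ be a minimal left ideal. If $s \in S$, $p \in \beta S$, and $sp \in L$, then $p \in L$.
\end{proposition}
\begin{proof}
For an idempotent $e \in L$ we have $spe = sp$. Left multiplication by $s$ is injective on $S$, hence on $\beta S$. So $p = pe \in L$.
\end{proof}

If $S$ is left cancellative, then $s^{-1}B$ is small whenever $B$ is, so $U(S)$ is itself a left ideal.

Finally, $S$ is \emph{very weakly right cancellative} if $\set{s \in S}{sB \cap C \neq \0}$ is small for all small $B,C \sub S$. For regular $\kappa$, this says that each equation $xb = c$ has fewer than $\kappa$ solutions. For singular $\kappa$, it says that a single cardinal below $\kappa$ bounds the number of solutions. These are the right-hand halves of the hypotheses that \cite{Br} uses for regular $\kappa$ and proposes for singular $\kappa$.

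\section{A lemma for all cardinals}\label{sec:lemma}

No algebra is involved in this section. Fix a filtration of the set $S$. Our goal is the following result, which removes regularity from Theorem 4.1 of \cite{Br}. Having $W(S)$ in place of $U(S)$ will matter for parts $(3)$ and $(4)$ of the main theorem.

\begin{theorem}\label{thm:lemma}
For every large semifilter $\G$ on $S$, there are $2^{2^\kappa}$ ultrafilters $\F$ on $\G$ such that $\tilde \F$ is a weak $P_{\kappa^+}$-set in $W(S)$.
\end{theorem}

The case $\G = [S]^\kappa$ gives:

\begin{corollary}\label{cor:points}
For every infinite cardinal $\kappa$, the space $U(\kappa)$ has $2^{2^\kappa}$ weak $P_{\kappa^+}$-points.
\end{corollary}

Let $T$ be the set of nonzero limit ordinals $\xi < \kappa^+$ such that either $\xi < \kappa$ or $\cf \xi = \lambda$. For each $\xi \in T$, fix a strictly increasing sequence $\seq{\xi_i}{i < \cf \xi}$ cofinal in $\xi$, and for $\eta < \xi$ put
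$$c(\eta,\xi) = \min \set{i < \cf \xi}{\eta < \xi_i}.$$
Note that $c(\eta,\xi) < \kappa$.

\begin{lemma}\label{lem:weakP}
Let $\F$ be a filter with $\tilde \F \sub W(S)$, and suppose that
\begin{itemize}
\item[$(*)$] for every sequence $\seq{C_i}{i < \kappa}$ in $\F$ there is a sequence $\seq{D_\xi}{\xi < \kappa^+}$ in $\F$ such that $(D_\eta \cap D_\xi) \setminus C_{c(\eta,\xi)}$ is bounded whenever $\xi \in T$ and $\eta < \xi$.
\end{itemize}
Then $\tilde \F$ is a weak $P_{\kappa^+}$-set in $W(S)$.
\end{lemma}
\begin{proof}
We show, by induction on $\mu \leq \kappa$, that for each $N \sub W(S) \setminus \tilde \F$ of size $\mu$, some set in $\F$ belongs to no member of $N$. This is clear for finite $\mu$.

Let $\mu$ be infinite and $\theta = \cf \mu$. Write $N$ as an increasing union $\bigcup_{i < \theta}N_i$ with $\card{N_i} < \mu$. For $i < \theta$, choose $C_i \in \F$ belonging to no member of $N_i$. For $\theta \leq i < \kappa$, let $C_i = S$. Take sets $D_\xi$ as in $(*)$.

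The set $T_\mu = \set{\xi < \mu^+}{\cf \xi = \theta}$ is stationary in $\mu^+$. It is contained in $T$, because either $\mu^+ \leq \kappa$ or $\theta = \lambda$. Suppose that every $D_\xi$ with $\xi \in T_\mu$ belongs to a member of $N$. A union of $\mu$ nonstationary subsets of $\mu^+$ is nonstationary, so there is a $p \in N$ for which
$$H = \set{\xi \in T_\mu}{D_\xi \in p}$$
is stationary. Choose $\xi \in H$ with $\sup (H \cap \xi) = \xi$. Choose $i$ with $p \in N_i$, and then $\eta \in H$ with $\xi_i \leq \eta < \xi$. The ordinal $j = c(\eta,\xi)$ satisfies $i < j < \theta$. Since $p$ contains $D_\eta \cap D_\xi$ and has no bounded member, $C_j \in p$. But $p \in N_j$, a contradiction.
\end{proof}

To obtain $(*)$ we use the matrices of \cite{BK}, in the semifilter form of \cite{Br}. A \emph{hatfunction} is an inclusion-preserving map $u \mapsto \widehat u$ from $\fin{\kappa^+}$ to $\fin{\kappa}$ with $\widehat \0 = \0$. The one we need is the \emph{ladder hatfunction}
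$$\widehat u = \set{c(\eta,\xi)}{\eta,\xi \in u,\ \eta < \xi,\ \xi \in T}.$$

Let a hatfunction and a large semifilter $\G$ be given. Consider subsets $A^r_\xi$ and $E^r_v$ of $S$, where $\xi < \kappa^+$, $v \in \fin{\kappa}$, and $r$ ranges over a set $R$ of \emph{rows} with $\card{R} = 2^\kappa$. Write $A^r_u = \bigcap_{\xi \in u}A^r_\xi$. Empty intersections equal $S$. A \emph{cell over} $J \sub R$ is a set
$$\bigcap_{k < n}\left(A^{r_k}_{u_k} \cap E^{r_k}_{v_k}\right),$$
where $n < \omega$, the $r_k$ are distinct members of $J$, and $\widehat{u_k} \sub v_k$ for each $k$. The sets $A^r_\xi$, $E^r_v$ form a \emph{matrix over $\G$} for the hatfunction if
\begin{itemize}
\item[(M1)] for each $r$, the sets $E^r_v$ are pairwise disjoint;
\item[(M2)] $A^r_u \cap \bigcup \set{E^r_v}{\widehat u \not\sub v}$ is bounded for all $r \in R$ and $u \in \fin{\kappa^+}$;
\item[(M3)] every cell over $R$ belongs to $\G$.
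\end{itemize}

\begin{lemma}[Baker--Kunen, Brian]\label{lem:regular}
If $\kappa$ is regular, every hatfunction has a matrix over every large semifilter.
\end{lemma}
\begin{proof}
For $S = \kappa$ and $\G = [\kappa]^\kappa$, this is Theorem 4.5 of \cite{BK}. For general $\G$, proceed as in Lemma 4.3 of \cite{Br}: replace each set $B \sub \kappa$ of that matrix by $\bigcup_{\delta \in B}X_\delta$. Then (M1) is preserved because the $X_\delta$ are disjoint, (M2) because $\kappa$ is regular, and (M3) by (L2).
\end{proof}

Now let $\kappa$ be singular. Fix a strictly increasing sequence $\seq{\kappa_t}{t < \lambda}$ of regular cardinals cofinal in $\kappa$, with $\kappa_0 > \lambda$. For $f,g \in \prod_{t < \lambda}\kappa_t$, write $f <^* g$ if $f(t) < g(t)$ for all sufficiently large $t$. Any family $\set{f_\gamma}{\gamma < \kappa}$ in this product has a strict $<^*$-upper bound there, namely
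$$g(t) = \sup \set{f_\gamma(t)+1}{\gamma < \textstyle\sup_{t' < t}\kappa_{t'}}.$$

Call a hatfunction \emph{decodable} if there are functions
$$g_\xi \in \prod_{t < \lambda}\kappa_t \qquad \text{and} \qquad H_\xi \colon \lambda \times \fin{\kappa} \to \fin{\kappa} \qquad (\xi < \kappa^+)$$
with the following properties, where $g_u(t)$ denotes $\set{g_\eta(t)}{\eta \in u}$:
\begin{itemize}
\item[(D1)] $H_\xi(t,w) \sub H_\xi(t,w')$ whenever $w \sub w'$;
\item[(D2)] for each $u \in \fin{\kappa^+}$, we have $\bigcup_{\xi \in u}H_\xi(t,g_u(t)) = \widehat u$ for all sufficiently large $t < \lambda$.
\end{itemize}
In other words, each $\xi \in u$ can eventually read off its share of $\widehat u$ from the finite set $g_u(t)$, without knowing $u$.

\begin{lemma}\label{lem:decode}
If $\kappa$ is singular, the ladder hatfunction is decodable.
\end{lemma}
\begin{proof}
For $\xi < \kappa$, let $g_\xi(t) = \xi$ if $\xi < \kappa_t$, and $g_\xi(t) = 0$ otherwise. By taking upper bounds, extend this to a $<^*$-increasing sequence $\seq{g_\xi}{\xi < \kappa^+}$. For $\xi \in T$, $t < \lambda$, and $\gamma < \kappa$, let $h_\xi(t,\gamma)$ be the least $i < \cf \xi$ with $\gamma < g_{\xi_i}(t)$, or $0$ if there is no such $i$.

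We claim that if $\xi \in T$ and $\eta < \xi$, then
$$h_\xi(t,g_\eta(t)) = c(\eta,\xi) \quad \text{for all sufficiently large } t.$$
If $\xi < \kappa$, this holds as soon as $\kappa_t > \xi$. Otherwise $\cf \xi = \lambda$, so $i = c(\eta,\xi) < \lambda$. We have $\eta < \xi_i$, and $\xi_j \leq \eta$ for $j < i$. Therefore each of the inequalities
$$g_\eta(t) < g_{\xi_i}(t), \qquad g_{\xi_j}(t) \leq g_\eta(t) \quad (j < i)$$
holds for all large $t$. There are fewer than $\lambda$ of them and $\lambda$ is regular, so they hold simultaneously for all large $t$. This proves the claim.

Put $H_\xi(t,w) = \set{h_\xi(t,\gamma)}{\gamma \in w,\ \gamma < g_\xi(t)}$ for $\xi \in T$, and $H_\xi(t,w) = \0$ for $\xi \notin T$. Clearly (D1) holds. For finite $u$ and large $t$, the map $\eta \mapsto g_\eta(t)$ is strictly increasing on $u$. Together with the claim, this gives (D2).
\end{proof}

\begin{lemma}\label{lem:singular}
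If $\kappa$ is singular, every decodable hatfunction has a matrix over every large semifilter.
\end{lemma}
\begin{proof}
We first work on an auxiliary set, making the rows independent as in Hausdorff's construction of an independent family. Let $Z_t$ be the set of triples $(t,a,f)$ with
$$a \in \fin{\kappa_t}, \qquad f \colon \mathcal P(a) \to \fin{\kappa_t} \times \fin{\kappa_t}.$$
Then $\card{Z_t} = \kappa_t$. Let $Z = \bigcup_{t < \lambda}Z_t$ and $R = \mathcal P(\kappa)$. For $r \in R$ and $z = (t,a,f) \in Z$, write $f(r \cap a) = (w_r(z),v_r(z))$. Define
\begin{align*}
E^r_v &= \set{z \in Z}{v_r(z) = v}, \\
A^r_\xi &= \bigcup_{t < \lambda}\set{z \in Z_t}{g_\xi(t) \in w_r(z) \text{ and } H_\xi(t,w_r(z)) \sub v_r(z)}.
\end{align*}
For each $r$, the sets $E^r_v$ are pairwise disjoint.

Fix $r$ and $u$, and let $t$ be large enough for (D2). If $z \in A^r_u \cap Z_t$, then $g_u(t) \sub w_r(z)$, so (D1) gives
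$$\widehat u = \bigcup_{\xi \in u}H_\xi(t,g_u(t)) \sub \bigcup_{\xi \in u}H_\xi(t,w_r(z)) \sub v_r(z).$$
Thus the set in (M2) meets fewer than $\lambda$ of the sets $Z_t$.

Next consider a cell, given by $r_k,u_k,v_k$ for $k < n$. Choose a finite $a_0 \sub \kappa$ such that the sets $r_k \cap a_0$ are distinct. Let $t$ be large enough that (D2) holds for each $u_k$, and that $\kappa_t$ includes $a_0$ and each $v_k$. For every finite $a$ with $a_0 \sub a \sub \kappa_t$, there is a triple $(t,a,f) \in Z_t$ with
$$f(r_k \cap a) = (g_{u_k}(t),v_k) \qquad (k < n).$$
This triple lies in the cell, by (D2) and the inclusions $\widehat{u_k} \sub v_k$. So the cell has $\kappa_t$ points in $Z_t$ for all large $t$, and hence has size $\kappa$.

It remains to move these sets to $S$. Let $\seq{X_\delta}{\delta < \kappa}$ witness (L2). For each $t$, there is an $\alpha(t) < \kappa$ such that $X_\delta \sub S_{\alpha(t)}$ for more than $\kappa_t$ indices $\delta$. Indeed, each $X_\delta$ lies in one of the $\lambda$ sets $S_{\kappa_{t'}}$, so otherwise we would have $\kappa \leq \kappa_t \cdot \lambda$. By recursion on $t$, we can therefore choose an injection $\delta \colon Z \to \kappa$ with $X_{\delta(z)} \sub S_{\alpha(t)}$ for all $z \in Z_t$.

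Replace each of our sets $B \sub Z$ by $\bigcup_{z \in B}X_{\delta(z)}$. This operation preserves unions, intersections, and disjointness. It sends a set meeting fewer than $\lambda$ of the $Z_t$ to a bounded set, and a set of size $\kappa$ to a member of $\G$. Hence (M1)--(M3) hold.
\end{proof}

With a matrix available, the rest is Kunen's recursion \cite{Ku}, as adapted in \cite{BK,BV,Br}.

\begin{proof}[Proof of Theorem~\ref{thm:lemma}]
By Lemmas \ref{lem:regular}, \ref{lem:decode}, and \ref{lem:singular}, the ladder hatfunction has a matrix over $\G$. For a filter $\F$ and a set $J \sub R$, call the pair $(\F,J)$ \emph{independent} if $C \cap Q \in \G$ for all $C \in \F$ and all cells $Q$ over $J$. This implies $\F \sub \G$. We describe two ways of passing from one independent pair to another. Each enlarges $\F$ and deletes finitely many rows from $J$.

\emph{Deciding a set $B \sub S$.} If $B \cap C \cap Q \in \G$ for all $C \in \F$ and all cells $Q$ over $J$, adjoin $B$ to $\F$. Otherwise, fix $C$ and $Q$ with $B \cap C \cap Q \notin \G$, adjoin $Q$ to $\F$, and delete the rows used in $Q$. The new pair is independent, because the intersection of two cells using disjoint sets of rows is a cell. In either case, the new filter contains $B$ or contains a set whose intersection with $B$ is not in $\G$.

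\emph{Refining a sequence $\seq{C_i}{i < \kappa}$ from $\F$.} Pick $r \in J$. Write $C_v = \bigcap_{i \in v}C_i$ for $v \in \fin{\kappa}$, and let
$$D_\xi = A^r_\xi \cap \bigcup \set{E^r_v \cap C_v}{v \in \fin{\kappa}} \qquad (\xi < \kappa^+).$$
Adjoin all the $D_\xi$ to $\F$, and delete $r$. For finite $u \sub \kappa^+$,
$$\bigcap_{\xi \in u}D_\xi \supseteq A^r_u \cap E^r_{\widehat u} \cap C_{\widehat u}.$$
Since $C_{\widehat u} \in \F$, the new pair is independent. Suppose $\xi \in T$ and $\eta < \xi$. Each point of $(D_\eta \cap D_\xi) \setminus C_{c(\eta,\xi)}$ lies in $A^r_{\{\eta,\xi\}} \cap E^r_v$ for some $v$ with $c(\eta,\xi) \notin v$. By (M2), these points form a bounded set, as $(*)$ requires.

Now partition $R$ into sets $R_0,R_1$ of size $2^\kappa$. Given $\varepsilon \colon R_0 \to \{\0,\{0\}\}$, let $\F_0$ be generated by the cells $E^r_{\varepsilon(r)}$, $r \in R_0$. By (M3), the pair $(\F_0,R_1)$ is independent. List the subsets of $S$ in order type $2^\kappa$. Also list the $\kappa$-sequences of subsets of $S$ in order type $2^\kappa$, with each sequence occurring cofinally often.

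Starting from $(\F_0,R_1)$, perform a recursion of length $2^\kappa$. At stage $\nu$, decide the $\nu$th set, and then refine the $\nu$th sequence if all its terms are in the current filter. At limits, take the union of the filters and the intersection of the sets of rows; this preserves independence. Fewer than $2^\kappa$ rows are deleted before any given stage, so a row is always available.

Let $\F$ be the union of all these filters. Every set has been decided, so $\F$ is an ultrafilter on $\G$. As $\cf(2^\kappa) > \kappa$, each $\kappa$-sequence from $\F$ lies in one of the intermediate filters and is later refined. So $(*)$ holds, and Lemma~\ref{lem:weakP} applies. By (M1), the $2^{2^\kappa}$ choices of $\varepsilon$ give distinct filters $\F$.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $S$ be a semigroup such that $U(S)$ contains a left ideal. Theorem~\ref{thm:lemma} will take care of the ultrafilters in $W(S)$. To handle the other free ultrafilters, we place our ideals in the closure of a union of widely separated finite sets.

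\begin{lemma}\label{lem:blocks}
There are a filtration $\seq{S_\alpha}{\alpha < \kappa}$ and finite sets $Y_\alpha \sub S_{\alpha+1} \setminus S_\alpha$ such that, with $Y = \bigcup_{\alpha < \kappa}Y_\alpha$, the following hold.
\begin{itemize}
\item[(a)] $\G = \set{A \sub S}{A \cap Y \text{ is uniformly thick}}$ is a large semifilter.
\item[(b)] $Y_\alpha \cap (S_\alpha \cdot S_\alpha) = \0$ for every $\alpha$.
\item[(c)] If $S$ is left cancellative, then $s^{-1}B$ is bounded for every $s \in S$ and every bounded $B$.
\item[(d)] If $S$ is very weakly right cancellative, then for no $s \in S$ and $\alpha < \kappa$ does $sS_\alpha$ meet both $S_\alpha$ and $Y_\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Enumerate $S = \set{s_\delta}{\delta < \kappa}$. Consider the pairs $(\delta,F)$ in which $\delta < \kappa$ and $F$ is a nonempty finite subset of $\set{s_\gamma}{\gamma \leq \delta}$. Well-order them so that first coordinates are nondecreasing. Every proper initial segment is small, so this lists the pairs as $\seq{(\delta_\alpha,F_\alpha)}{\alpha < \kappa}$. For each $\delta$, the set $\set{\alpha}{\delta_\alpha = \delta}$ is bounded in $\kappa$.

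We define $S_\alpha$ by recursion, keeping it finite for finite $\alpha$ and of size at most $\card{\alpha}$ for infinite $\alpha$. Start with $S_0 = \0$ and take unions at limits. Given $S_\alpha$, let $K_\alpha = S_\alpha \cup (S_\alpha \cdot S_\alpha)$. If $S$ is very weakly right cancellative, also add to $K_\alpha$ the set
$$\set{s \in S}{sS_\alpha \cap S_\alpha \neq \0} \cdot S_\alpha.$$
In either case $K_\alpha$ is small. Since $S$ is uniformly thick, we can choose $x_\alpha \in S$ so that $Y_\alpha = F_\alpha x_\alpha$ misses $K_\alpha$. Let $S_{\alpha+1} = S_\alpha \cup Y_\alpha \cup \{s_\alpha\}$. If $S$ is left cancellative, also add to $S_{\alpha+1}$ the set $\bigcup_{s \in S_\alpha}s^{-1}S_\alpha$, which has size at most $\card{S_\alpha \times S_\alpha}$.

This gives a filtration satisfying (b) and (d). For (c), take $\alpha$ with $B \cup \{s\} \sub S_\alpha$; then $s^{-1}B \sub S_{\alpha+1}$.

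As for (a), clearly $\0 \notin \G$ and (L1) holds. The sets $X_\delta = \bigcup \set{Y_\alpha}{\delta_\alpha = \delta}$ are pairwise disjoint bounded subsets of $Y$. Let $I \in [\kappa]^\kappa$, let $B$ be small, and let $F \sub S$ be finite and nonempty. Fewer than $\kappa$ of the $X_\delta$ meet $B$, so there is a $\delta \in I$ with $X_\delta \cap B = \0$ and $F \sub \set{s_\gamma}{\gamma \leq \delta}$. Then $X_\delta$ contains a set of the form $Fx$. Hence $\bigcup_{\delta \in I}X_\delta$ is uniformly thick, which proves (L2).
\end{proof}

Fix the objects given by this lemma. Let $\LL$ be the family of sets $\tilde \F$, where $\F$ is an ultrafilter on $\G$ and $\tilde \F$ is a weak $P_{\kappa^+}$-set in $W(S)$. By Theorem~\ref{thm:lemma}, $\card{\LL} = 2^{2^\kappa}$. Since $U(S) \sub W(S)$, part $(1)$ of the main theorem follows from the next result.

\begin{theorem}\label{thm:one}
Every $L \in \LL$ is a minimal left ideal, and $L \sub \closure{Y \setminus B}$ for every small $B$.
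\end{theorem}
\begin{proof}
Write $L = \tilde \F$ as above. If $A \in \G$ and $B$ is small, then $A \cap (Y \setminus B) \in \G$. So $Y \setminus B \in \F$, by maximality.

The members of $\F$ are thick. Suppose $\F' \supseteq \F$ is a filter of thick sets and $A \in \F'$. For each small $B$, the set $(A \cap Y) \setminus B$ is in $\F'$, so it is thick. Thus $A \in \G$. This shows $\F' \sub \G$, and hence $\F' = \F$. Now apply Proposition~\ref{prop:thick}.
\end{proof}

Part $(2)$ follows by the argument of \cite{Br}, which we carry out in $W(S)$.

\begin{theorem}\label{thm:two}
If $S$ is left cancellative, every $L \in \LL$ is prime in $W(S)$, and therefore in $U(S)$.
\end{theorem}
\begin{proof}
Let $p \in W(S) \setminus L$. By Lemma~\ref{lem:blocks}(c) and Proposition~\ref{prop:cancel}, we have $Sp \sub W(S) \setminus L$. As $\card{Sp} \leq \kappa$, its closure $\beta S \cdot p$ misses $L$.
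\end{proof}

We turn to part $(3)$. The set $A^\star$ below is the one familiar from the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}).

\begin{theorem}\label{thm:three}
Let $S$ be left cancellative and $L \in \LL$. If $p \in S^* \setminus L$ is idempotent, then $\beta S \cdot p$ misses $L$. Consequently, every idempotent of $L$ is left-maximal in $S^*$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:two}, we may assume that $S_\gamma \in p$ for some $\gamma$. Put
$$A = Y \setminus S_\gamma = \bigcup_{\alpha \geq \gamma}Y_\alpha, \qquad A^\star = \set{y \in A}{y^{-1}A \in p}.$$
For every $x \in S$,
\begin{equation}\label{eq:star}
x^{-1}A \in p \quad \Rightarrow \quad x^{-1}A^\star \in p. \tag{$\dagger$}
\end{equation}
Indeed, $x^{-1}A \in p = pp$ gives $\set{b}{(xb)^{-1}A \in p} \in p$, and the intersection of this set with $x^{-1}A$ is $x^{-1}A^\star$.

Suppose $\beta S \cdot p$ meets $L$. By Theorem~\ref{thm:one}, the open set $\closure{A}$ contains $L$, so it contains $xp$ for some $x \in S$. By \eqref{eq:star}, $A^\star \neq \0$. Let $\alpha_0 \geq \gamma$ be least such that $Y_{\alpha_0}$ meets $A^\star$, and choose $y \in Y_{\alpha_0} \cap A^\star$. By \eqref{eq:star} again, the set $B = S_\gamma \cap y^{-1}A^\star$ belongs to $p$, so it is infinite.

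Let $b \in B$. Since $yb \in A^\star$, we have $yb \in Y_\alpha$ for some $\alpha \geq \alpha_0$. If $\alpha > \alpha_0$, then $y,b \in S_\alpha$, contrary to Lemma~\ref{lem:blocks}(b). Hence $yB$ is contained in the finite set $Y_{\alpha_0}$. This contradicts left cancellativity and proves the first assertion.

Now let $e \in L$ and $p \in S^*$ be idempotents with $ep = e$. By the first assertion, $p \in L$. As $e$ is a right identity for $L$, we get $pe = p$.
\end{proof}

The next result is part $(4)$, and it completes the proof of the main theorem.

\begin{theorem}\label{thm:four}
If $S$ is left cancellative and very weakly right cancellative, every $L \in \LL$ is prime in $S^*$.
\end{theorem}
\begin{proof}
Let $p \in S^* \setminus L$. As before, we may assume $S_\gamma \in p$, and we put $A = \bigcup_{\alpha \geq \gamma}Y_\alpha$. Fix $s \in S$. If $sS_\gamma$ met both $Y_{\alpha'}$ and $Y_\alpha$, where $\gamma \leq \alpha' < \alpha$, then $sS_\alpha$ would meet both $S_\alpha$ and $Y_\alpha$. Lemma~\ref{lem:blocks}(d) forbids this, so $sS_\gamma \cap A$ is finite.

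By left cancellativity, $S_\gamma \cap s^{-1}A$ is finite too. Since $p$ is free, $A \notin sp$. Thus $Sp$, and with it $\beta S \cdot p$, misses the clopen set $\closure{A} \supseteq L$.
\end{proof}

We end this section with three limits on possible improvements. The first is that $(4)$ fails for some left cancellative semigroups. In particular, $(3)$ could not have been deduced from primeness in $S^*$.

\begin{proposition}
There is a left cancellative semigroup $S$ of size $2^{\aleph_0}$ with a point $p \in S^*$ that lies in no minimal left ideal, although $S^* \cdot p$ contains every minimal left ideal. Hence no minimal left ideal is prime in $S^*$.
\end{proposition}
\begin{proof}
Let $S$ consist of the injections $\omega \to \omega$, with $sx = s \circ x$. Choose $b_n \in S$, $n < \omega$, whose ranges partition $\omega$, and let $p$ be a free ultrafilter containing $\set{b_n}{n < \omega}$.

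Given a thick set $A$, choose $x_n \in S$ with $b_nx_n \in A$ for each $n$. The formula $s(b_n(k)) = b_n(x_n(k))$ defines an injection $s \in S$, and $sb_n \in A$ for all $n$. So $sp \in \closure{A}$.

If $L$ is a minimal left ideal, it follows that the closed set $\beta S \cdot p$ meets every clopen neighborhood of $L$. It therefore meets $L$, and so contains $L$. By the main theorem there is more than one minimal left ideal, so $\beta S \cdot p$ is not minimal and $p \notin L$. By Proposition~\ref{prop:cancel}, $Sp$ misses $L$. Thus $L \sub S^* \cdot p$.
\end{proof}

The second is that the word ``regular'' cannot simply be deleted from the main theorem of \cite{Br}. Its cancellation hypothesis, read literally at a singular cardinal, is too weak for $(1)$.

\begin{proposition}
For every singular $\kappa$, there is a commutative semigroup $S$ of size $\kappa$ in which each equation $xb = c$ has fewer than $\kappa$ solutions, but such that $U(S)$ contains no left ideal.
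\end{proposition}
\begin{proof}
Let $S = \kappa$, and let $C \sub \kappa$ be cofinal of size $\lambda$. Define $xy$ to be the least element of $C$ that is at least $\max(x,y)$. This operation is associative and commutative, and $xb = c$ implies $x \leq c$. The small set $C$ belongs to every product $pq$ in $\beta S$.
\end{proof}

The third is that $\kappa^+$ cannot be replaced by $\kappa^{++}$ in $(1)$, for any semigroup, when $2^\kappa = \kappa^+$.

\begin{proposition}
Every minimal left ideal $L \sub U(S)$ lies in the closure of a subset of $U(S) \setminus L$ of size at most $2^\kappa$.
\end{proposition}
\begin{proof}
Fix $p \in L$. Each $A \in [S]^\kappa$ has $\kappa^+$ subsets of size $\kappa$ with pairwise small intersections, and a uniform ultrafilter contains at most one of them. So one of them, say $B$, belongs to no member of $Sp$. As $Sp$ is dense in $L$, the set $\closure{B}$ misses $L$. Choose $q_A \in \closure{B} \cap U(S)$. The points $q_A$ lie outside $L$ and are dense in $U(S)$.
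\end{proof}

\section{Arbitrary hatfunctions}\label{sec:question}

Question 4.4 of \cite{Br} asks whether Lemma~\ref{lem:regular} holds for singular $\kappa$. The definition of a matrix used there amounts to ours with ``small'' in place of ``bounded'' in (M2). The theorem below covers both readings.

For singular $\kappa$, Jensen's principle $\square_\kappa$ provides a club $C_\xi \sub \xi$ of size less than $\kappa$ for each nonzero limit ordinal $\xi < \kappa^+$, such that $C_\eta = C_\xi \cap \eta$ whenever $\eta < \xi$ is a limit point of $C_\xi$. In the constructible universe it holds at every singular $\kappa$ \cite{Je}.

The principle $(\aleph_{\omega+1},\aleph_\omega) \twoheadrightarrow (\aleph_1,\aleph_0)$ says that every structure on $\omega_{\omega+1}$ in a countable language has an elementary substructure $M$ of size $\aleph_1$ with $M \cap \omega_\omega$ countable. Its conjunction with GCH is consistent relative to large cardinals, by work of Levinski, Magidor, and Shelah \cite{LMS}. Granted the consistency of those cardinals, the following theorem shows that ZFC does not decide Brian's question.

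\begin{theorem}\label{thm:independent}
\leavevmode
\begin{enumerate}
\item If $\kappa$ is singular and $\square_\kappa$ holds, then every hatfunction has a matrix over every large semifilter.
\item Assume GCH and $(\aleph_{\omega+1},\aleph_\omega) \twoheadrightarrow (\aleph_1,\aleph_0)$, and let $\kappa = \aleph_\omega$. Then some hatfunction has no matrix over any large semifilter, even if we ask for only one row and weaken ``bounded'' to ``small'' in \textup{(M2)}.
\end{enumerate}
\end{theorem}

For $(1)$ we need a known consequence of $\square_\kappa$ (see \cite{CFM}). We prove it in the form that we use.

\begin{lemma}\label{lem:square}
Let $\kappa$ be singular and assume $\square_\kappa$. There are a $<^*$-increasing sequence $\seq{g_\xi}{\xi < \kappa^+}$ in $\prod_{t < \lambda}\kappa_t$ and functions $\varphi_\xi \colon \xi \to \lambda$, $\xi < \kappa^+$, such that $g_\eta(t) < g_\zeta(t)$ whenever $\eta < \zeta < \xi$ and $t \geq \varphi_\xi(\eta),\varphi_\xi(\zeta)$.
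\end{lemma}
\begin{proof}
Choose a $<^*$-increasing sequence recursively, requiring at each limit $\xi$ that $g_\eta(t) < g_\xi(t)$ whenever $\eta \in C_\xi$ and $\kappa_t > \card{C_\xi}$. This is possible because each $\kappa_t$ is regular. Call $D \sub \kappa^+$ \emph{free} if there is a $\psi \colon D \to \lambda$ such that $g_\eta(t) < g_\zeta(t)$ whenever $\eta < \zeta$ are in $D$ and $t \geq \psi(\eta),\psi(\zeta)$. We must show that every ordinal $\xi < \kappa^+$ is free.

Adding one point to a free set leaves it free, since each $\psi(\eta)$ can be increased to take care of the pair formed by $\eta$ and the new point. So, by induction, we may assume that $\xi$ is a limit and that $\varphi_\delta$ is defined for all $\delta < \xi$.

There is a free club $D \sub \xi$. If $\cf \xi = \omega$, take any cofinal set of order type $\omega$; it is free because each element has finitely many predecessors. Otherwise take the limit points of $C_\xi$ below $\xi$; by coherence, a constant $\psi$ with value $t$ works once $\kappa_t > \card{C_\xi}$. We may assume $0 \in D$. Fix a witness $\psi$ for $D$.

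For $\eta < \xi$, let $l(\eta) \leq \eta < m(\eta)$ be consecutive elements of $D$. Choose $\varphi_\xi(\eta)$ to be at least $\psi(l(\eta))$, $\psi(m(\eta))$, and $\varphi_{m(\eta)}(\eta)$, and large enough that
$$g_{l(\eta)}(t) \leq g_\eta(t) < g_{m(\eta)}(t) \quad \text{for } t \geq \varphi_\xi(\eta).$$
Let $\eta < \zeta < \xi$ and $t \geq \varphi_\xi(\eta),\varphi_\xi(\zeta)$. If $m(\eta) = m(\zeta)$, the induction hypothesis gives $g_\eta(t) < g_\zeta(t)$. If not, then $m(\eta) \leq l(\zeta)$, and $g_\eta(t) < g_{m(\eta)}(t) \leq g_{l(\zeta)}(t) \leq g_\zeta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
$(1)$ By Lemma~\ref{lem:singular}, it suffices to show that every hatfunction is decodable. With the functions of Lemma~\ref{lem:square}, put
$$d_\xi(t,w) = \set{\eta \leq \xi}{\varphi_{\xi+1}(\eta) \leq t \text{ and } g_\eta(t) \in w}.$$
The map $\eta \mapsto g_\eta(t)$ is injective on this set, so the set is finite for finite $w$. Let $H_\xi(t,w)$ be the value of the hatfunction at $d_\xi(t,w)$. Then (D1) holds.

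Given a finite $u \sub \kappa^+$, let $t$ be large enough that $\eta \mapsto g_\eta(t)$ is strictly increasing on $u$, and that $t \geq \varphi_{\xi+1}(\eta)$ for all $\eta \leq \xi$ in $u$. We claim that $d_\xi(t,g_u(t)) = u \cap (\xi+1)$ for $\xi \in u$. The inclusion $\supseteq$ is clear. Conversely, let $\eta \in d_\xi(t,g_u(t))$, say $g_\eta(t) = g_\zeta(t)$ with $\zeta \in u$. Lemma~\ref{lem:square} gives $g_\eta(t) \leq g_\xi(t)$, so $\zeta \leq \xi$. Injectivity then gives $\eta = \zeta$. This proves the claim, and (D2) follows because hatfunctions preserve inclusion.

$(2)$ We may take $S = \kappa = \omega_\omega$. By GCH, the family $\mathcal X$ of subsets of $\kappa^+$ of size at most $\aleph_1$ has size $\kappa^+$. Choose ordinals $a(\eta) < \kappa^+$ for $\eta < \kappa^+$ and $b(X) < \kappa^+$ for $X \in \mathcal X$, all distinct. Let $\widehat u = \{0\}$ if $u$ contains both $a(\eta)$ and $b(X)$ for some $\eta$ and $X$ with $\eta \notin X$. Otherwise let $\widehat u = \0$. This is a hatfunction.

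Suppose that sets $A_\xi$, $E_v$ form one row of a matrix, in the weaker sense. Put $P_\eta = A_{a(\eta)} \cap E_\0$ and $Q_X = A_{b(X)}$. If $\eta \in X$, then $P_\eta \cap Q_X$ is a cell, and a large semifilter has no small members. If $\eta \notin X$, then $P_\eta \cap Q_X$ is small by (M2). Therefore
$$\eta \in X \quad \Leftrightarrow \quad \card{P_\eta \cap Q_X} = \aleph_\omega.$$

By GCH, we can enumerate $\bigcup_{n < \omega}\mathcal P(\omega_n)$ as $\set{B_\gamma}{\gamma < \kappa}$. Choose functions $f_n \colon \kappa^+ \to \kappa$ with $P_\eta \cap \omega_n = B_{f_n(\eta)}$. By hypothesis, there is a set $M \sub \kappa^+$ of size $\aleph_1$, closed under every $f_n$, with $M \cap \kappa$ countable.

We finish with a count like the one in Jones's lemma. For $X \sub M$, define $\sigma_X(\gamma) = \card{B_\gamma \cap Q_X}$ for $\gamma \in M \cap \kappa$. These functions map a fixed countable set into the countable set of cardinals below $\aleph_\omega$, so there are at most $2^{\aleph_0}$ of them. But $\sigma_X$ determines $X$, because for $\eta \in M$,
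$$\eta \in X \quad \Leftrightarrow \quad \sup_{n < \omega}\sigma_X(f_n(\eta)) = \aleph_\omega.$$
Hence $2^{\aleph_1} \leq 2^{\aleph_0}$, contradicting GCH.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} J. Baker and K. Kunen, ``Limits in the uniform ultrafilters,'' \emph{Transactions of the American Mathematical Society} \textbf{353} (2001), pp. 4083--4093.
\bibitem{Br} W. R. Brian, ``Ideals and idempotents in the uniform ultrafilters,'' \emph{Topology and its Applications} \textbf{237} (2018), pp. 53--66. Statements and numbering are quoted from \texttt{arXiv:1505.02102}.
\bibitem{BV} W. R. Brian and J. Verner, ``$G_\delta$ semifilters and $\omega^*$,'' \texttt{arXiv:1503.06092}.
\bibitem{CFM} J. Cummings, M. Foreman, and M. Magidor, ``Squares, scales and stationary reflection,'' \emph{Journal of Mathematical Logic} \textbf{1} (2001), pp. 35--98.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone-\v{C}ech Compactification}, De Gruyter, Berlin, 1998.
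\bibitem{Je} R. B. Jensen, ``The fine structure of the constructible hierarchy,'' \emph{Annals of Mathematical Logic} \textbf{4} (1972), pp. 229--308.
\bibitem{Ku} K. Kunen, ``Weak $P$-points in $N^*$,'' in \emph{Topology, Vol. II} (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai \textbf{23}, North-Holland, Amsterdam, 1980, pp. 741--749.
\bibitem{LMS} J.-P. Levinski, M. Magidor, and S. Shelah, ``Chang's conjecture for $\aleph_\omega$,'' \emph{Israel Journal of Mathematics} \textbf{69} (1990), pp. 161--172.
\bibitem{Si} P. Simon, ``On the existence of true uniform ultrafilters,'' \emph{Commentationes Mathematicae Universitatis Carolinae} \textbf{45} (2004), pp. 739--741.
\bibitem{Z1} Y. Zelenyuk, ``Left maximal idempotents in $G^*$,'' \emph{Advances in Mathematics} \textbf{262} (2014), pp. 593--603.
\bibitem{Z2} Y. Zelenyuk, ``Left maximal and strongly right maximal idempotents in $G^*$,'' \emph{Journal of Symbolic Logic} \textbf{82} (2017), pp. 26--34.
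\bibitem{Z3} Y. Zelenyuk, ``Idempotents in $\beta G \setminus G$ with only trivial divisors,'' \emph{Fundamenta Mathematicae} \textbf{248} (2020), pp. 205--218.
\end{thebibliography}

\end{document}
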